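\documentclass{article}
\usepackage{amssymb,amsmath}

\def\Q{{\mathbb Q}} \def\R{{\mathbb R}} \def\C{{\mathbb C}}
\def\O{{\mathbb O}} \def\K{{\mathbb K}} \def\Z{{\mathbb Z}}
\def\F{{\mathbb F}} \def\T{{\mathbb T}}
\def\L{{\rm Lat}} \def\GL{{\rm GL}}
\def\one{{\bf 1}}
\def\phi{\varphi} \def\kappa{\varkappa}
\def\le{\leqslant} \def\ge{\geqslant}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}

\begin{document}

\begin{center}
{\large\bf Beta-function and Berezin kernels on the space of
$p$-adic lattices: proofs by counting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
We give short proofs of Neretin's theorems on lattices in $\Q_p^n$:
the evaluation of the beta-function, the criterion of positive
definiteness of the Berezin kernels, and the Plancherel formula for
these kernels. The first two are obtained by elementary counting.
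The third needs no analytic continuation.
}

\medskip

In \cite{Ner1}, Neretin evaluated a $2n$-parameter beta-sum over the
lattices in $\Q_p^n$ and introduced the kernels
$K_\alpha(R,S)=\vol(R\cap S)^\alpha(\vol R\cdot\vol S)^{-\alpha/2}$.
He showed that $K_\alpha$ is positive definite exactly for
$\alpha=0,1,\dots,n-1$ and $\alpha>n-1$, and in all these cases he
expanded it in spherical functions.

His proofs form a chain. The beta-sum is found by induction on $n$.
It gives the Plancherel formula for $\alpha>n-1$. This formula is
continued in $\alpha$ by iterated residues, which gives the integer
points. The remaining $\alpha\in(0,n-1)$ are excluded by applying an
approximation argument in the Hecke algebra to the continued formula.
The later papers \cite{Ner2}, \cite{Ner3} quote results of
\cite{Ner1}, and we know of no other proofs. Here the chain is
replaced by three short arguments.

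First, the beta-sum is evaluated by summing one double series in two
orders (Theorem 2.1). The model is the classical proof of
${\rm B}(a,b)\Gamma(a+b)=\Gamma(a)\Gamma(b)$ and its version for cones
due to Gindikin \cite{Gin}. The role of $\Gamma$ is played by the
zeta-function of Hey and Tamagawa \cite{Tam}. This analogy is noted in
\cite{Ner3}, but there, as in \cite{Ner1}, the zeta-function appears as
a limit of the beta-sum; we go in the opposite direction. A similar
unfolding reduces the doubling integral for $\GL_n$ to
Godement--Jacquet integrals, see \cite{PSR}.

Second, for each excluded $\alpha$ we write down a finite combination of
lattices with negative square norm (Theorem 2.2, Proposition 2.5).
The norm is the probability that $\alpha$ random vectors span $\F_p^r$,
interpolated in $\alpha$. The underlying idea is M\"obius inversion for
matrices of the form $f(x\wedge y)$, due to Lindstr\"om \cite{Lin} and
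Wilf \cite{Wil}. In \cite{Ale}, \S4, such an inversion is applied to
submodules of finite modules, in connection with a different problem.

Third, the Plancherel formula in dimension $n$ at an integer point
$\alpha=m$ turns out to be the nondegenerate formula in dimension $m$ at
the point $\alpha=n$ (Theorem 2.4). The link is a $p$-adic form of the
formula of Furstenberg and Tzkoni \cite{FT} for sections of an
ellipsoid.

Two short steps are the same as in \cite{Ner1}: the passage from the
beta-sum to Theorem 2.3, and positivity for integer $\alpha$. Both are
written out below, and no result of \cite{Ner1} is assumed.
Theorems 2.1 and 2.2 use no harmonic analysis. Theorems 2.3 and 2.4
use two standard facts on spherical functions, on which \cite{Ner1}
also relies.

We fix notation in Section 1 and state the theorems in Section 2.
Sections 3--5 prove them.

\bigskip

{\bf\large 1. Preliminaries}

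\nopagebreak\medskip

{\bf 1.1. Lattices.}
Let $\K=\Q_p$, $\O=\Z_p$, $|p|=p^{-1}$. We write $\K^j\subset\K^n$ for
the span of the first $j$ coordinate vectors and put
$\O^j=\K^j\cap\O^n$. The Haar measure $\vol$ on $\K^j$ is fixed by
$\vol(\O^j)=1$. The set of lattices (compact open $\O$-submodules) in
$\K^n$ is denoted by $\L_n$. Choosing a basis of a lattice adapted to
the flag $\K^1\subset\dots\subset\K^n$, we see that the group $B_n$ of
invertible upper triangular matrices is transitive on $\L_n$.

\smallskip

{\bf 1.2. Power functions.}
For $\gamma\in\C^n$ put $\gamma_{n+1}=0$ and
$$
\chi_\gamma(R)=\prod_{j=1}^n\vol(R\cap\K^j)^{\gamma_j-\gamma_{j+1}},
\qquad R\in\L_n .
$$
Writing $\one=(1,\dots,1)$, we have
\begin{equation}
\chi_\gamma\chi_\delta=\chi_{\gamma+\delta},\qquad
|\chi_\gamma|=\chi_{\Re\gamma},\qquad
\chi_{a\one}(R)=\vol(R)^a .
\tag{1.1}
\end{equation}
A matrix $b\in B_n$ preserves $\K^j$ and multiplies the volume in it by
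$|b_{11}\cdots b_{jj}|$. Hence
\begin{equation}
\chi_\gamma(bR)=\chi_\gamma(R)\prod_{j=1}^n|b_{jj}|^{\gamma_j}.
\tag{1.2}
\end{equation}

{\bf 1.3. Spherical functions.}
This subsection is needed only for the Plancherel formulas.
Let $\rho_j=(n+1)/2-j$. The {\it spherical function} and the
{\it spherical kernel} with parameter $\lambda\in\C^n$ are
$$
\phi_\lambda(R)=\int_{\GL_n(\O)}\chi_{\rho+\lambda}(hR)\,dh,
\qquad
\Phi_\lambda(g\O^n,S)=\phi_\lambda(g^{-1}S).
$$
Here $g\in\GL_n(\K)$, and $dh$ is the probability Haar measure. The
orbits of $\GL_n(\O)$ on $\L_n$ are finite, so the integral is a finite
average. By (1.1),
\begin{equation}
\phi_{a\one-\rho}(R)=\vol(R)^a,\qquad
|\phi_{is}(R)|\le\phi_0(R)\quad\text{for $s\in\R^n$}.
\tag{1.3}
\end{equation}
When the dimension matters, we show it as a superscript:
$\rho^{(n)}$, $\phi^{(n)}_\lambda$, etc.

The two facts that we quote are the following; see \cite{Mac2}, V.3, and
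\cite{Mac1}, Theorem 5.1.2.

\smallskip

$1^\circ$. {\it The function $\phi_\lambda$ does not change under
permutations of $\lambda_1,\dots,\lambda_n$.}

\smallskip

$2^\circ$. {\it Let $f$ be a finitely supported $\GL_n(\O)$-invariant
function on $\L_n$. Put $\widehat f(s)=\sum_R f(R)\phi_{-is}(R)$. Then
$$
f(R)=\int_{\T^n}\widehat f(s)\,\phi_{is}(R)\,d\mu^{(n)}(s),
$$
where $\T=\R/\frac{2\pi}{\ln p}\Z$ and}
$$
d\mu^{(n)}(s)=\frac{\ln^n p}{(2\pi)^n\,n!}
\prod_{j=1}^n\frac{1-p^{-j}}{1-p^{-1}}
\prod_{k<l}\Bigl|\frac{p^{is_k}-p^{is_l}}{p^{is_k}-p^{-1+is_l}}\Bigr|^2
ds_1\dots ds_n .
$$

Statement $2^\circ$ remains true for invariant $f$ with
$\sum_R|f(R)|\phi_0(R)<\infty$. Indeed, cut $f$ off to larger and larger
finite unions of orbits. By (1.3), the transforms of these truncations
converge to $\widehat f$ uniformly, and $\mu^{(n)}$ is finite.

\bigskip

{\bf\large 2. Results}

\nopagebreak\medskip

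Theorems 2.1--2.4 have the same numbers as in \cite{Ner1}.

\smallskip

{\bf 2.1. Beta-sum.}
Let $\alpha_j,\beta_j\in\C$ for $1\le j\le n$, and
$\alpha_{n+1}=\beta_{n+1}=0$.

\smallskip

{\sc Theorem 2.1.} {\it The series
\begin{equation}
\sum_{R\in\L_n}\ \prod_{j=1}^n
\vol(R\cap\K^j)^{\beta_j-\beta_{j+1}}
\vol(R\cap\O^j)^{\alpha_j-\alpha_{j+1}}
\tag{2.1}
\end{equation}
converges absolutely if and only if
\begin{equation}
\Re\beta_j<1-j,\qquad \Re(\alpha_j+\beta_j)>n-j
\qquad\text{for all $j$}.
\tag{2.2}
\end{equation}
In this case its sum is}
\begin{equation}
\prod_{j=1}^n\frac{1-p^{n-j-\alpha_j}}
{(1-p^{\beta_j+j-1})(1-p^{n-j-\alpha_j-\beta_j})}.
\tag{2.3}
\end{equation}

{\bf 2.2. Berezin kernels.}
For a real number $\alpha$, consider the $\GL_n(\K)$-invariant kernel
$$
K_\alpha(R,S)=
\frac{\vol(R\cap S)^\alpha}{\vol(R)^{\alpha/2}\vol(S)^{\alpha/2}} .
$$
It is called {\it positive definite} if
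$\sum a_R\overline{a_S}K_\alpha(R,S)\ge0$ for all finitely supported
families $a_R\in\C$. Equivalently, there is a Hilbert space $H_\alpha$
with a total system of vectors $e_R$ such that
$\langle e_R,e_S\rangle=K_\alpha(R,S)$.

\smallskip

{\sc Theorem 2.2.} {\it The kernel $K_\alpha$ is positive definite if and
only if}
\begin{equation}
\alpha\in\{0,1,\dots,n-1\}\cup(n-1,\infty).
\tag{2.4}
\end{equation}

{\bf 2.3. Plancherel formulas.}
For $\alpha>n-1$ define the positive measure
\begin{equation}
d\mu^{(n)}_\alpha(s)=\prod_{j=1}^n
\frac{1-p^{j-1-\alpha}}{\bigl|1-p^{-(\alpha-n+1)/2+is_j}\bigr|^2}
\;d\mu^{(n)}(s).
\tag{2.5}
\end{equation}

{\sc Theorem 2.3.} {\it If $\alpha>n-1$, then}
$$
K_\alpha(R,S)=\int_{\T^n}\Phi_{is}(R,S)\,d\mu^{(n)}_\alpha(s).
$$

{\sc Theorem 2.4.} {\it Let $m\in\{0,1,\dots,n-1\}$, and let
$$
\tau=-\rho^{(n-m)}=
\Bigl(-\frac{n-m-1}2,\ -\frac{n-m-1}2+1,\ \dots,\ \frac{n-m-1}2\Bigr).
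$$
Then
$$
K_m(R,S)=\int_{\T^m}\Phi_{(is_1,\dots,is_m,\,\tau)}(R,S)\,
d\mu^{(m)}_n(s).
$$
Here $\mu^{(m)}_n$ is the measure {\rm(2.5)} in dimension $m$ with
parameter $n$, that is,
$$
d\mu^{(m)}_n(s)=\prod_{k=n-m+1}^n(1-p^{-k})
\prod_{j=1}^m\bigl|1-p^{-(n-m+1)/2+is_j}\bigr|^{-2}\,d\mu^{(m)}(s).
$$
For $m=0$ it is the unit mass on a point.}

\smallskip

{\sc Remark.} In the arXiv text of \cite{Ner1}, the statement of
Theorem 2.4 has misprints, which are corrected here. The string $\tau$
is printed with two extra terms, the constant has $(n-m)!$ in place of
$m!$, and the density has the factors
$|1-p^{(n-m-1)/2+is_j}|^{2}$ in place of ours. Setting $R=S$ shows that
the total mass must be $1$. The printed measure has mass $1/n!$ for
$m=0$, and mass $2(1-p^{-2})$ for $n=2$, $m=1$.

\smallskip

{\bf 2.4. A finite identity.}
The negative part of Theorem 2.2 comes from the next statement. Let
$1\le r\le n$, and let $A\subset S$ be lattices with
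$S/A\simeq\F_p^r$. For example, $S=\O^n$ and
$A=p\O^r\oplus\O^{n-r}$. For a lattice $Q$ with $A\subset Q\subset S$ put
$$
a_Q=(-1)^k\,p^{k(k-1-\alpha)/2},\qquad\text{where $k=\dim_{\F_p}S/Q$}.
$$

{\sc Proposition 2.5.} {\it For every real $\alpha$,}
\begin{equation}
\sum_{A\subset Q,\,Q'\subset S}a_Q\,a_{Q'}\,K_\alpha(Q,Q')
=\prod_{j=0}^{r-1}(1-p^{j-\alpha}).
\tag{2.6}
\end{equation}

{\sc Remark.} For $\alpha\in\{0,\dots,n-1\}$ and $r=\alpha+1$ the right
side vanishes. So $\sum a_Qe_Q=0$ in $H_\alpha$. This is the linear
relation of \cite{Ner1}, Theorem 2.8. Thus the same coefficients give
the relations at the integer points and the negative vectors between
them.

\bigskip

{\bf\large 3. Evaluation of the beta-sum}

\nopagebreak\medskip

This section proves Theorem 2.1.

\smallskip

{\bf 3.1. Two gamma-sums.} Put
$$
\Gamma_+(\gamma)=\prod_{j=1}^n\frac1{1-p^{n-j-\gamma_j}},\qquad
\Gamma_-(\gamma)=\prod_{j=1}^n\frac1{1-p^{\gamma_j+j-1}} .
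$$

{\sc Lemma 3.1.} {\it For each $R\in\L_n$, the sums over its sublattices
and over its overlattices are
\begin{equation}
\sum_{Q\subset R}\chi_\gamma(Q)=\Gamma_+(\gamma)\chi_\gamma(R),\qquad
\sum_{Q\supset R}\chi_\gamma(Q)=\Gamma_-(\gamma)\chi_\gamma(R).
\tag{3.1}
\end{equation}
The first converges absolutely iff $\Re\gamma_j>n-j$ for all $j$, and the
second iff $\Re\gamma_j<1-j$ for all $j$.}

\smallskip

{\sc Proof.} By (1.2) and the transitivity of $B_n$, we may take
$R=\O^n$. We use the Hermite normal form. Let $b\in B_n$ be an integral
matrix with diagonal $p^{k_1},\dots,p^{k_n}$, where $k_j\ge0$.

The sublattices of $\O^n$ are the lattices $b\O^n$. Column operations
reduce the $n-j$ entries to the right of $b_{jj}$ to the range
$\{0,\dots,p^{k_j}-1\}$, and then $b$ is unique. So the first sum is
$\prod_j\sum_{k\ge0}p^{(n-j)k}p^{-\gamma_jk}$.

The overlattices are the lattices $b^{-1}\O^n$. Row operations reduce
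the $j-1$ entries above $b_{jj}$ to the same range, and then $b$ is
unique. So the second sum is
$\prod_j\sum_{k\ge0}p^{(j-1)k}p^{\gamma_jk}$.
\hfill$\square$

\smallskip

{\bf 3.2. Proof of Theorem 2.1.}
Since $R\cap\O^j=(R\cap\O^n)\cap\K^j$, the series (2.1) is
$$
{\rm B}(\alpha,\beta)=\sum_R\chi_\alpha(R\cap\O^n)\,\chi_\beta(R).
$$
Assume (2.2). Then $\Re\alpha_j>n-1$ for all $j$. Sum
$\chi_\alpha(Q)\chi_\beta(R)$ over all pairs of lattices with
$Q\subset R\cap\O^n$, first in $Q$ and then in the other order.
By (3.1),
$$
\Gamma_+(\alpha)\,{\rm B}(\alpha,\beta)
=\sum_{Q\subset\O^n}\chi_\alpha(Q)\sum_{R\supset Q}\chi_\beta(R)
=\Gamma_-(\beta)\sum_{Q\subset\O^n}\chi_{\alpha+\beta}(Q)
=\Gamma_-(\beta)\,\Gamma_+(\alpha+\beta).
$$
For $\Re\alpha$, $\Re\beta$ in place of $\alpha$, $\beta$, all terms in
this calculation are positive and the result is finite. Hence all the
series converge absolutely, and the interchange is legitimate. Dividing
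by $\Gamma_+(\alpha)$, we get (2.3).

Conversely, the terms of (2.1) with $R\supset\O^n$ are $\chi_\beta(R)$,
and those with $R\subset\O^n$ are $\chi_{\alpha+\beta}(R)$. By
Lemma 3.1, their absolute convergence forces (2.2).
\hfill$\square$

\bigskip

{\bf\large 4. Plancherel formulas}

\nopagebreak\medskip

This section proves Theorems 2.3 and 2.4. The kernels in them are
$\GL_n(\K)$-invariant, so it is enough to expand the function
$$
\Delta_\alpha(R)=K_\alpha(\O^n,R)=\vol(R\cap\O^n)^\alpha\vol(R)^{-\alpha/2}.
$$

{\bf 4.1. Proof of Theorem 2.3.}
The function $\Delta_\alpha$ is constant on $\GL_n(\O)$-orbits, and
$\phi_{-is}$ is the average of $\chi_{\rho-is}$ over these orbits.
Therefore
$$
\widehat\Delta_\alpha(s)=\sum_R\Delta_\alpha(R)\chi_{\rho-is}(R)
={\rm B}(\alpha\one,\beta),\qquad
\beta=\rho-is-\tfrac\alpha2\one .
$$
Put $\kappa=(\alpha-n+1)/2>0$. Then
$$
\beta_j+j-1=-\kappa-is_j,\qquad n-j-\alpha-\beta_j=-\kappa+is_j .
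$$
So (2.2) holds, and (2.3) is the density in (2.5). The case $s=0$ shows
that $\sum\Delta_\alpha(R)\phi_0(R)<\infty$. Now $2^\circ$ gives the
theorem. \hfill$\square$

\smallskip

{\bf 4.2. Sections of a lattice.}
Let $1\le m\le n-1$, and let $\tau$ be as in Theorem 2.4. For
$R\in\L_n$ and $h\in\GL_n(\O)$ put
$$
R_h=(hR)\cap\K^m\in\L_m .
$$
All integrals in $h$ below are taken over $\GL_n(\O)$.

\smallskip

{\sc Lemma 4.1.} {\it For $R\in\L_n$ and $\lambda\in\C^m$,}
\begin{gather}
\phi^{(n)}_{(\lambda,\tau)}(R)=\vol(R)^{-m/2}
\int\vol(R_h)^{n/2}\,\phi^{(m)}_\lambda(R_h)\,dh,
\tag{4.1}\\
\vol(R)^m=\int\vol(R_h)^n\,dh .
\tag{4.2}
\end{gather}

{\sc Proof.} Comparing coordinates, we find
$$
\rho^{(n)}+(\lambda,\tau)=-\tfrac m2\one
+\bigl(\rho^{(m)}+\lambda+\tfrac n2\one,\ 0,\dots,0\bigr).
$$
By (1.1), this means that
$$
\chi^{(n)}_{\rho^{(n)}+(\lambda,\tau)}(hR)=
\vol(R)^{-m/2}\vol(R_h)^{n/2}\,\chi^{(m)}_{\rho^{(m)}+\lambda}(R_h).
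$$
Replacing $h$ by ${\rm diag}(u,1)h$ with $u\in\GL_m(\O)$ replaces $R_h$
by $uR_h$. Averaging over $u$ and then over $h$, we get (4.1).

Now take $\lambda=\frac n2\one-\rho^{(m)}$. By (1.3),
$\phi^{(m)}_\lambda=\vol^{n/2}$. The coordinates of $\lambda$ run from
$(n-m+1)/2$ to $(n+m-1)/2$ with step $1$, so they continue the
progression $\tau$. Thus $(\tau,\lambda)=\frac m2\one-\rho^{(n)}$. By
$1^\circ$ and (1.3), $\phi^{(n)}_{(\lambda,\tau)}=\vol^{m/2}$, and (4.1)
becomes (4.2). \hfill$\square$

\smallskip

{\sc Remark.} Identity (4.2) is the analog of the Furstenberg--Tzkoni
formula. The idea of deriving it from the symmetry of spherical
functions is also theirs \cite{FT}.

\smallskip

{\bf 4.3. Proof of Theorem 2.4.}
For $m=0$, both sides equal $1$ by (1.3). Let $m\ge1$. Apply (4.2) to
the lattice $R\cap\O^n$. Since $(R\cap\O^n)_h=R_h\cap\O^m$, we obtain
\begin{align*}
\Delta^{(n)}_m(R)&=\vol(R)^{-m/2}\int\vol(R_h\cap\O^m)^n\,dh\\
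&=\vol(R)^{-m/2}\int\vol(R_h)^{n/2}\,\Delta^{(m)}_n(R_h)\,dh .
\end{align*}
As $n>m-1$, Theorem 2.3 applies in dimension $m$ and gives
$$
\Delta^{(m)}_n(R_h)=\int_{\T^m}\phi^{(m)}_{is}(R_h)\,d\mu^{(m)}_n(s).
$$
Substitute this and take the finite average over $h$ first. By (4.1),
$$
\Delta^{(n)}_m(R)=\int_{\T^m}\phi^{(n)}_{(is,\tau)}(R)\,d\mu^{(m)}_n(s).
\eqno\square
$$

\bigskip

{\bf\large 5. Positive definiteness}

\nopagebreak\medskip

This section proves Theorem 2.2 and Proposition 2.5. From the preceding
proofs it takes only the first formula in (3.1).

\smallskip

{\bf 5.1. The points of the set (2.4).}
It is enough to show that $\vol(R\cap S)^\alpha$ is a Gram kernel,
since the denominator of $K_\alpha$ only rescales the vectors.

Let $\alpha>n-1$. Apply (3.1) to $R\cap S$ with $\gamma=\alpha\one$:
$$
\vol(R\cap S)^\alpha=\prod_{j=0}^{n-1}(1-p^{j-\alpha})
\sum_{Q\subset R,\ Q\subset S}\vol(Q)^\alpha .
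$$
The constant is positive. The sum is the scalar product of the
indicators of $\{Q:Q\subset R\}$ and $\{Q:Q\subset S\}$ in the space
$l^2(\L_n)$ with the weight $\vol(Q)^\alpha$.

Let $\alpha=m$ be a positive integer. Then $\vol(R\cap S)^m$ is the
scalar product of the indicators of $R^m$ and $S^m$ in $L^2(\K^{nm})$.
Finally, $K_0=1$.

\smallskip

{\bf 5.2. Proof of Proposition 2.5.}
For $\dim S/Q=k$ put $c_Q=(-1)^kp^{k(k-1)/2}$. Since
$\vol(Q)=p^{-k}\vol(S)$, identity (2.6) reads
\begin{equation}
\sum_{Q,Q'}c_Q\,c_{Q'}
\Bigl(\frac{\vol(Q\cap Q')}{\vol(S)}\Bigr)^{\alpha}
=\prod_{j=0}^{r-1}(1-p^{j-\alpha}).
\tag{5.1}
\end{equation}
Both sides are polynomials in $p^{-\alpha}$. So we may assume that
$\alpha=m$ is a positive integer.

Choose $x_1,\dots,x_m\in S/A\simeq\F_p^r$ independently and uniformly.
Let $\xi_Q=1$ if all $x_i$ lie in $Q/A$, and $\xi_Q=0$ otherwise. The
mean of $\xi_Q\xi_{Q'}$ is $(\vol(Q\cap Q')/\vol(S))^m$. Hence the left
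side of (5.1) is the mean of $\xi^2$, where $\xi=\sum_Q c_Q\xi_Q$.

Let $d$ be the codimension of the span of the $x_i$. The number of
subspaces of codimension $k$ containing this span is the Gaussian
coefficient $\binom dk_p$. By the Gauss binomial formula (\cite{Mac2},
Example I.2.3),
$$
\xi=\sum_{k=0}^d(-1)^kp^{k(k-1)/2}\binom dk_{\!p}
=\prod_{j=0}^{d-1}(1-p^j)=
\begin{cases}1,&d=0,\\0,&d>0.\end{cases}
$$
So the mean of $\xi^2$ is the probability that the $x_i$ span $\F_p^r$.
This happens when the $r\times m$ matrix with columns $x_i$ has linearly
independent rows. Choosing the rows one at a time, we find that the
probability is $\prod_{j=0}^{r-1}(1-p^{j-m})$. \hfill$\square$

\smallskip

{\bf 5.3. The points outside the set (2.4).}
Let $\alpha$ be such a point. Then $\alpha<n-1$, and $\alpha$ is not a
nonnegative integer. Let $r-1$ be the least nonnegative integer greater
than $\alpha$, so that $1\le r\le n$. On the right side of (2.6), the
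factor with $j=r-1$ is negative and all the others are positive. Hence
$K_\alpha$ is not positive definite. This completes the proof of
Theorem 2.2. \hfill$\square$

\end{document}
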